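\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Partition matrices, runs and inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claesson, Dukes and Kubitzke put partition matrices on $\{1,\dots,n\}$ in bijection with inversion tables, and so showed that there are $n!$ of them. This paper refines their theorem in two ways.

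We give a bijection onto permutations under which column minima and row maxima become the first and last letters of the runs, the first row becomes the set of right-to-left minima, and the vertical order within each column can still be read off. This extends a theorem of Eriksen and Sj\"ostrand on matchings to left crossings.

We then study the polynomial $S_n(q)$ of Chern and Fu, which counts partition matrices by inversions and has been evaluated at $q=-1,0,1$. We find its generating function for all $q$ and an asymptotic equivalent for every real $q>-1$. For $|q|<1$ we prove that $S_n(q)\sim C(q)\sqrt n\,\rho(q)^{-n}n!$ with $C(q)$ and $\rho(q)$ explicit. The case $q=0$ is Zagier's theorem on the Fishburn numbers.
\end{abstract}

\maketitle

\section{Introduction}

We give two refinements of the theorem that there are $n!$ partition matrices on $n$ elements, one bijective and one weighted.

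\begin{example}\label{ex:A}
The following is a partition matrix on eight elements:
$$A=\begin{bmatrix}\{1\}&\{3\}&\{6\}\\ \emptyset&\{2,4\}&\{5,8\}\\ \emptyset&\emptyset&\{7\}\end{bmatrix}.$$
\end{example}

\begin{definition}[\cite{cdk,cf}]
A \emph{partition matrix} on $[1,n]=\{1,\dots,n\}$ is an upper triangular square matrix of sets such that
\begin{enumerate}
\item[(i)] every element of $[1,n]$ lies in exactly one entry, and nothing else occurs;
\item[(ii)] no row or column consists of empty sets only;
\item[(iii)] $\col(1)\le\col(2)\le\dots\le\col(n)$.
\end{enumerate}
Here $\row(v)$ and $\col(v)$ locate the entry that contains $v$. An \emph{inversion} is a pair $u<v$ with $\col(u)=\col(v)$ and $\row(u)>\row(v)$. We write $\Par_n$ for the set of these matrices and put
$$S_n(q)=\sum_{A\in\Par_n}q^{\inv(A)}.$$
\end{definition}

The matrix above has three inversions, and the polynomials begin
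$$S_0=S_1=1,\qquad S_2=2,\qquad S_3=5+q,\qquad S_4=15+7q+2q^2.$$
The main theorem of Claesson, Dukes and Kubitzke~\cite[Theorem 3]{cdk} is a bijection from $\Par_n$ to inversion tables; thus $S_n(1)=n!$.

In Section~\ref{sec:perm} we map $\Par_n$ bijectively to the symmetric group $\sym_n$ in a way that keeps track of the columns, the row maxima, the first row and every inversion.

In Section~\ref{sec:gf} we find the generating function of $S_n(q)$, specialize it to roots of unity, and estimate $S_n(q)$ for $q>1$.

Section~\ref{sec:asym} contains our main result, Corollary~\ref{cor:main}: for $-1<q<1$,
$$S_n(q)\sim C(q)\,\frac{\sqrt n\;n!}{\rho(q)^n},\qquad
\rho(q)=\int_0^\infty\log\frac{\Phi(x)}{\Phi(x)-1}\,dx,\qquad
\Phi(x)=\sum_{\ell\ge0}[\ell]_q!\,\frac{x^\ell}{\ell!},$$
where $C(q)$ is explicit and $[\ell]_q!=\prod_{j=1}^{\ell}(1+q+\dots+q^{j-1})$. It follows from a theorem that allows general weights on the columns. For $q<-1$ and for non-real $q$ we obtain exact formulas only.

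The polynomials $S_n(q)$ are due to Chern and Fu~\cite{cf}, who asked for an explicit expression and settled the case $q=-1$. The value $S_n(0)$ counts the integer matrices of Dukes and Parviainen~\cite{dp} and is the $n$th Fishburn number. Its generating function and asymptotics were found by Zagier~\cite{z}, using an identity for the Dedekind eta function. Hwang and Jin~\cite{hj} generalized his estimate by a saddle-point method, which reaches Fishburn matrices through a $q$-series identity of Andrews and Jel\'inek; see also Hwang, Jin and Schlosser~\cite{hjs}. We know of no such identity for $S_n(q)$, and our proof uses none. On the bijective side, the closest work is that of Eriksen and Sj\"ostrand~\cite{es}. They used a sieve to match right nestings and right crossings, in matchings without left nestings, with two patterns in permutations, and they conjectured that left crossings can be included too. Corollary~\ref{cor:match} is an extension of this kind, with a direct bijection.

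\section{Partition matrices and permutations}\label{sec:perm}

A \emph{run} of a permutation is a maximal increasing factor. We number the runs from left to right and let $\run(v)$ be the number of the run containing the letter $v$.

Our bijection passes through a form of the histories of Fran\c con and Viennot~\cite{fv}. A \emph{history} is a triple $(B,E,d)$ in which $B$ and $E$ are subsets of $[1,n]$ of equal size, $1\in B$, and $d=(d_1,\dots,d_n)$ is a sequence of integers with
$$1\le d_v\le h_v,\qquad\text{where } h_v=|E\cap[v,n]|-|B\cap[v+1,n]|.$$
We read it as instructions for updating a list of words, initially empty. For $v=n,n-1,\dots,1$, step $v$ is as follows.
\begin{enumerate}
\item If $v\in E$, insert an empty word as the $d_v$th word of the list.
\item Write $v$ at the front of the $d_v$th word.
\item If $v\in B$, retire one word from the list.
\end{enumerate}
The list has length $h_v$ during (2), and it is empty at the end. We use two rules for (3).

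\emph{The matrix rule} retires the first word. Cut $[1,n]$ into consecutive intervals $C_1,\dots,C_k$ whose minima form $B$. Let $R_i$ be the set of letters of the word retired at step $\min C_i$, and put $A_{ij}=R_i\cap C_j$.

\emph{The permutation rule} retires the $d_v$th word. All words, retired or not, are also kept on a line. A new word is placed immediately to the left of its successor in the list, or at the right end of the line if it has no successor. The permutation is the concatenation of the words on the line.

\begin{lemma}\label{lem:hist}
The two rules are bijections from histories onto $\Par_n$ and $\sym_n$, respectively.
\end{lemma}

\begin{proof}
Consider the matrix rule. The letters of $R_i$ are at least $\min C_i$, so $A$ is upper triangular. It is therefore a partition matrix, with column minima $B$ and row maxima $E$. Call row $i$ \emph{open at $v$} if $i\le\col(v)$ and $\max R_i\ge v$. At step $v$ the list consists of the open rows. Since words are retired from the front, these are listed from bottom to top. So $d_v$ is the rank of $\row(v)$ among the open rows, and $A$ determines the history.

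Conversely, given $A\in\Par_n$, define $B$, $E$ and $d$ in this way. A row $i>\col(v)$ has all its elements larger than $v$, so exactly $h_v$ rows are open at $v$, and we have a history. At $v=\min C_i$ row $i$ is the lowest open row. By induction on the steps, the rule rebuilds $A$.

The permutation rule is the bijection of~\cite{fv}; we recall why. When a word with first letter $v$ is retired, its left neighbour, if any, ends in a letter larger than $v$, and nothing is later placed between the two. So the words are the runs, and $B$ and $E$ are their first and last letters. Call a run \emph{open at $v$} if its first letter is at most $v$ and its last letter is at least $v$. Then $d_v$ is the rank, from the left, of the run of $v$ among the open runs.

Conversely, these formulas attach a history to any permutation. If a run ends in $v$, then the next run to its right that ends in a larger letter is open at $v$, since it is preceded by a letter at most $v$. Hence the rule puts every new word in its correct place.
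\end{proof}

Define $\Theta:\Par_n\to\sym_n$ by sending a matrix to the permutation with the same history. The matrix of Example~\ref{ex:A} has $B=\{1,2,5\}$, $E=\{6,7,8\}$ and $d=(1,1,2,1,2,3,1,1)$. With retired words underlined, the line evolves as
$$8\to7|8\to7|8|6\to7|\underline{58}|6\to47|\underline{58}|6\to47|\underline{58}|36\to\underline{247}|\underline{58}|36,$$
and $\Theta(A)=24758136$.

\begin{theorem}\label{thm:bij}
The map $\Theta$ is a bijection. If $\pi=\Theta(A)$, then
\begin{enumerate}
\item[(a)] the column minima of $A$ are the first letters of the runs of $\pi$;
\item[(b)] the row maxima of $A$ are the last letters of the runs of $\pi$;
\item[(c)] if $\col(u)=\col(v)$, then $\row(u)>\row(v)$ if and only if $\run(u)<\run(v)$;
\item[(d)] the elements in the first row of $A$ are the right-to-left minima of $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Bijectivity, (a) and (b) were shown in the proof of Lemma~\ref{lem:hist}.

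Proof of (c): Between the placing of two elements of one column no word is retired. The relative position of their words in the list is therefore the same under both rules. Rows are listed from bottom to top, and runs from left to right.

Proof of (d): Let $e$ be the least $u\in E$ with $d_u=h_u$; it exists because $u=n$ qualifies. We show that both sets equal $Z=\{v\le e:d_v=h_v\}$.

Under the matrix rule, the word created at step $e$ is last in the list for as long as it is present. If it were retired at a step $v>1$, the list would become empty. We would then have $v-1\in E$ and $d_{v-1}=h_{v-1}=1$, contrary to the choice of $e$. So this word is $R_1$, and $R_1=Z$.

Under the permutation rule, $e$ is the last letter of $\pi$, so no $v>e$ is a right-to-left minimum. A letter $v\le e$ has a smaller letter to its right exactly when an ascent $ab$ with $a<v<b$ lies to its right. This says that a later run is open at $v$, that is, $d_v<h_v$.
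\end{proof}

\subsection{Statistics on permutations and matchings}

If $ab$ is an ascent of $\pi$, we call $a$ an \emph{ascent bottom} and $b$ an \emph{ascent top}. By (a) and (c), $S_n(q)$ also counts $\sym_n$ by the number of pairs $u<v$ such that $\run(u)<\run(v)$ and $u+1,\dots,v$ are all ascent tops.

Now consider perfect matchings of $[1,2n]$, with arcs numbered $1,\dots,n$ in the order of their closers (right ends). A \emph{left nesting} or \emph{left crossing} is a nested or crossing pair of arcs with adjacent openers. Right nestings and right crossings have adjacent closers instead.

\begin{corollary}\label{cor:match}
There is a bijection from matchings of $[1,2n]$ without left nestings to $\sym_n$ under which, for every $v$,
\begin{enumerate}
\item arcs $v-1$ and $v$ form a right nesting if and only if $v$ is an ascent top and $v-1$ lies to its left, but not next to it;
\item they form a right crossing that is not a left crossing if and only if $v$ is an ascent top and $v-1$ lies to its right;
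\item they form both a right and a left crossing if and only if $v-1$ immediately precedes $v$;
\item arc $v$ is the left arc of a left crossing if and only if $v$ is an ascent bottom;
\item arc $v$ opens before the first closer if and only if $v$ is a right-to-left minimum.
\end{enumerate}
A second bijection satisfies (1)--(4) with the conditions on the permutation in (1) and (2) interchanged.
\end{corollary}

\begin{proof}
Given $A$, write down the openers of the arcs in row $1$, the closers of those in column $1$, the openers of those in row $2$, and so on, each group in increasing order. This is a bijection onto matchings without left nestings, as one sees by cutting a matching into maximal blocks of openers and of closers. (It is the composite of the bijections in~\cite{cdk} and~\cite{cl}.)

Arcs $v-1$ and $v$ have adjacent closers exactly when $v$ is not a column minimum. The cases (1), (2) and (3) then occur when $\row(v-1)$ is larger than, smaller than and equal to $\row(v)$, respectively. Case (4) says that $v$ is not a row maximum, and (5) that $\row(v)=1$. Now apply Theorem~\ref{thm:bij}. For the second bijection replace each $d_v$ by $h_v+1-d_v$ before using the permutation rule. This keeps (a) and (b) and reverses the order in (c).
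\end{proof}

\section{Partition matrices and inversions}\label{sec:gf}

Let $w_\ell(i)$ be the sum of $q^{\inv}$ over all words of length $\ell$ on the alphabet $[1,i]$, and put $W_i(t)=\sum_{\ell\ge0}w_\ell(i)t^\ell$. By MacMahon's theorem~\cite[Theorem 3.6]{a},
\begin{equation}\label{eq:mac}
w_\ell(i)=\sum_{a_1+\dots+a_i=\ell}\frac{[\ell]_q!}{[a_1]_q!\cdots[a_i]_q!}.
\end{equation}
We write $(z;q)_m=\prod_{0\le j<m}(1-zq^j)$.

\begin{theorem}\label{thm:gf}
As formal power series in $t$,
$$\sum_{n\ge0}S_n(q)t^n=\sum_{m\ge0}\ \prod_{i=1}^m\Bigl(1-\frac1{W_i(t)}\Bigr).$$
For $|q|<1$ and $|t|<1$ we have
\begin{equation}\label{eq:W}
W_i(t)=(q;q)_\infty\sum_{j\ge0}\frac{q^j}{(q;q)_j}\,(tq^j;q)_\infty^{-i}.
\end{equation}
\end{theorem}

\begin{proof}
Record each column by the row indices of its elements, taken in increasing order of the elements. A partition matrix of dimension $k$ becomes a sequence of $k$ non-empty words, the $j$th on the alphabet $[1,j]$, which together use all of $[1,k]$. Its inversions are those of the words. By inclusion--exclusion on the set $T$ of permitted letters, these matrices have generating function
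$$\sum_{T\subseteq[1,k]}(-1)^{k-|T|}\prod_{j=1}^k\bigl(W_{|T\cap[1,j]|}-1\bigr).$$
Since $W_0=1$ we may assume $1\in T$. A pair $(k,T)$ with $|T|=m$ is then determined by the numbers $k_i\ge1$, for $i\in[1,m]$, of indices $j$ with $|T\cap[1,j]|=i$. It contributes $\prod_i(-1)^{k_i-1}(W_i-1)^{k_i}$, and summing over each $k_i$ gives $\prod_i(W_i-1)/W_i$.

For \eqref{eq:W} we use Euler's identity $1/(z;q)_\infty=\sum_a z^a/(q;q)_a$ twice. With \eqref{eq:mac} it gives $w_\ell(i)=(q;q)_\ell\,[z^\ell](z;q)_\infty^{-i}$. With $z=q^{\ell+1}$ it gives
\begin{equation}\label{eq:mom}
(q;q)_\ell=(q;q)_\infty\sum_{j\ge0}\frac{q^j}{(q;q)_j}\,q^{j\ell}.
\end{equation}
Substitute this and sum over $\ell$.
\end{proof}

At $q=1$ we have $W_i=1/(1-it)$, so the $m$th product is $m!\,t^m$. At $q=0$ we have $W_i=(1-t)^{-i}$, and we obtain Zagier's series.

\begin{corollary}
If $q$ is a primitive $d$th root of unity, then
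$$\sum_{n\ge0}S_n(q)t^n=\sum_{m\ge0}\ \prod_{i=1}^m\Bigl(1-\frac{1-it^d}{\sum_{b=0}^{d-1}w_b(i)t^b}\Bigr).$$
\end{corollary}

\begin{proof}
The $q$-Lucas theorem~\cite{d} states that $\binom{ad+b}{a'd+b'}_q=\binom a{a'}\binom b{b'}_q$ for $0\le b,b'<d$. Applied repeatedly in \eqref{eq:mac}, it gives $w_{ad+b}(i)=i^aw_b(i)$.
\end{proof}

For $d=2$, the case of Chern and Fu, the factors are $it(1+t)/(1+it)$.

\subsection{Weights larger than one}

When $q>1$, almost all of the weight lies on matrices in which every column but the last has a single element.

\begin{proposition}\label{prop:big}
For fixed $q>1$,
$$S_n(q)\sim\sum_{k=1}^n(k-1)!\,w_{n+1-k}(k)\quad\text{and}\quad
\log_qS_n(q)=\tfrac12n^2-\sqrt2\,n^{3/2}+O(n).$$
\end{proposition}

\begin{proof}
Each term of \eqref{eq:mac} is $q^{(\ell^2-\sum a_j^2)/2}e^{O(i)}$, and there are at most $(\ell+1)^i$ terms. So for $k,\ell\le n$,
\begin{equation}\label{eq:wsize}
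\log_qw_\ell(k)=\tfrac12\ell^2(1-1/k)+O(k\log n).
\end{equation}
Call the sum in the statement $T_n$. For $k\le3\sqrt n+1$, its $k$th term has $\log_q$ equal to $n^2/2-nk-n^2/(2k)+O(n)$, and the other terms are negligible. Taking $k$ near $\sqrt{n/2}$ gives the stated estimate for $\log_qT_n$. It remains to show that $S_n(q)\sim T_n$.

A matrix whose largest column has $n-m$ elements has at most $n(n-m)/2$ inversions. As there are only $n!$ matrices, those with $m>3\sqrt n$ weigh $o(T_n)$ in total. Suppose $m\le3\sqrt n$, let the largest column be the $k$th, and put $j=m-k+1\ge0$ and $N=n+1-k$. The other columns can be chosen in $e^{O(\sqrt n\log n)}$ ways and contain at most $j^2$ inversions.

The case $k=1$ is thus negligible. For $k\ge2$, $j\ge1$ and large $n$, \eqref{eq:wsize} bounds the total weight by $w_N(k)q^{-jn/3}$, which sums to $o(T_n)$. For $j=0$ the large column is last and the others are singletons, so the total weight lies between $(k-1)!\,(w_N(k)-kw_N(k-1))$ and $(k-1)!\,w_N(k)$. By \eqref{eq:wsize}, $kw_N(k-1)=o(w_N(k))$ uniformly in this range.
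\end{proof}

\section{The asymptotic number of weighted partition matrices}\label{sec:asym}

We now treat general series of the shape found in Theorem~\ref{thm:gf}. Let
$$W(x,t)=\Phi(x)+t\,\Phi_1(x)+\cdots$$
be holomorphic for $x\in\CC$ and $|t|<t_1$, with $W(0,t)=1$. We assume the following.
\begin{enumerate}
\item[(W1)] $\Phi(x)=1+\phi_1x+\phi_2x^2+\cdots$ has non-negative coefficients, and $\phi_1\phi_2>0$.
\item[(W2)] There are $\kappa,\lambda,\eta>0$ such that $\Phi(x)\sim\kappa e^{\lambda x}$ and $1/W(x,t)=O(e^{-\eta\Re x})$ as $x\to\infty$, uniformly for $|\arg x|\le\pi/4$ and $|t|<t_1$.
\end{enumerate}
Put $f=1-1/W$ and, for $x>0$,
$$p(x)=-\log f(x,0),\quad\chi(x)=\int_x^\infty p,\quad\rho=\int_0^\infty p,\quad
\gamma=\int_0^\infty\frac{\Phi_1}{\Phi(\Phi-1)}.$$

\begin{theorem}\label{thm:asym}
As $n\to\infty$,
$$s_n:=[t^n]\sum_{m\ge0}\prod_{k=1}^mf(kt,t)\ \sim\
\frac{\sqrt{2\pi}\,e^\gamma}{\lambda\sqrt{\phi_1}\,\rho^{3/2}}\cdot\frac{\sqrt n\;n!}{\rho^n}.$$
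\end{theorem}

\begin{corollary}\label{cor:main}
Let $-1<q<1$, let $\Phi(x)=\sum_{\ell\ge0}[\ell]_q!\,x^\ell/\ell!$, and let $\rho=\int_0^\infty\log\bigl(\Phi/(\Phi-1)\bigr)$. Then
$$S_n(q)\sim\frac{(1-q)\sqrt{2\pi}}{\rho^{3/2}}
\exp\Bigl(\frac{1-q}{2(1+q)}\int_0^\infty\frac{x\,\Phi''(x)\,dx}{\Phi(x)(\Phi(x)-1)}\Bigr)\frac{\sqrt n\;n!}{\rho^n}.$$
\end{corollary}

\begin{proof}
Put $\lambda=1/(1-q)$, $c_j=(q;q)_\infty q^j/(q;q)_j$ and
$$L_j(t)=-\frac1t\log(tq^j;q)_\infty=\lambda q^j+\frac{q^{2j}\,t}{2(1-q^2)}+O(t^2).$$
By \eqref{eq:W}, $W(x,t)=\sum_jc_je^{xL_j(t)}$ satisfies $W(it,t)=W_i(t)$. By \eqref{eq:mom}, $W(0,t)=1$ and $W(x,0)=\Phi(x)$, and (W1) holds with $\phi_1=1$. Differentiating in $t$ gives $\Phi_1=\frac{1-q}{2(1+q)}x\Phi''$. For small $t_1$ the term $j=0$ dominates the sum exponentially in the sector, which gives (W2) with $\kappa=c_0$. Now apply Theorems~\ref{thm:gf} and~\ref{thm:asym}.
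\end{proof}

At $q=0$ we have $\Phi=e^x$ and $\rho=\pi^2/6$, and the constant is Zagier's $12\sqrt3\,\pi^{-5/2}e^{\pi^2/12}$. For $W=e^x$, the number $n!\,s_n$ counts labeled $(2+2)$-free posets~\cite{cdk}, and Theorem~\ref{thm:asym} gives the leading term found by Brightwell and Keller~\cite{bk}.

To prove Theorem~\ref{thm:asym} we embed the series in a formal solution $G$ of a difference equation, and construct a second solution $U$ whose coefficients are integrals. We show that the two agree to exponential accuracy for large $x$, and carry this agreement back to $x=0$. That $\chi$ should govern the late terms of $G$ is a standard heuristic~\cite{dingle}. The norm \eqref{eq:norm} is of the kind introduced by Boutet de Monvel and Kr\'ee~\cite{bmk}. Lemma~\ref{lem:touch} is a variant of Zerner's continuation theorem~\cite{zerner}, phrased in the style of viscosity solutions, and Lemma~\ref{lem:prop} uses a barrier like that in Hopf's maximum principle.

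\subsection{Solutions of the difference equation}

A \emph{series} is a formal sum $F=\sum_nF_n(x)t^n$ whose coefficients are holomorphic in some open set. Its \emph{radius} $r_F(x)\in[0,\infty]$ is the supremum of the $r\ge0$ for which $|F_n|r^n/n!$ is bounded, uniformly in $n$, on some neighbourhood of $x$. The function $r_F$ is lower semicontinuous, and $r_{F-\tilde F}\ge\min(r_F,r_{\tilde F})$.

Put $\partial=d/dx$, $\Delta=e^{t\partial}-1$ and $\Psi=W-1$. We call $F$ a \emph{solution} if the $n$th coefficient of $F-\Psi\Delta F$ is $O(C^n)$ locally uniformly in $x$, where $C$ may depend on the neighbourhood. Differences of solutions are solutions.

The equation $G=\Psi(1+\Delta G)$ recursively determines a solution $G$ with entire coefficients. It can be written
\begin{equation}\label{eq:G}
G(x,t)=f(x,t)\bigl(1+G(x+t,t)\bigr),
\end{equation}
and iterating from $x=t$ shows that $1+G(t,t)=\sum_ns_nt^n$.

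For an open set $D$ and $\sigma>0$ let
\begin{equation}\label{eq:norm}
\|F\|_D=\sum_{n,k\ge0}\frac{\sigma^n}{(n+k)!}\sup_D\bigl|F_n^{(k)}\bigr|.
\end{equation}
By Leibniz's rule and the inequality $\binom k{k'}\le\binom{n+k}{n'+k'}$ for $0\le n'\le n$, the series of finite norm form a Banach algebra. On it $t\partial$ is a derivation of norm at most $\sigma$. By Cauchy's estimates, a holomorphic function bounded by $M$ for $\operatorname{dist}(x,D)<2$ and $|t|<2\sigma$ has norm at most $4M$. If $D$ is a disc and $\sigma$ is small, then $\Psi\Delta$ has norm less than $1$, so $\|G\|_D<\infty$. Thus $r_G>0$ everywhere.

\begin{lemma}\label{lem:touch}
Let $F$ be a solution near $x_0$. Let $\varphi$ be a positive $C^1$ function with $\varphi\le r_F$ near $x_0$ and $\varphi(x_0)=r_F(x_0)$. Then $x_0\ne0$ and $|\nabla\varphi(x_0)|\ge p(|x_0|)$. The inequality is strict unless $x_0$ is real and positive.
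\end{lemma}

\begin{proof}
By (W1) we have $|\Phi(x)-1|\le\Phi(|x|)-1$, strictly unless $x\ge0$. So it suffices to show that
\begin{equation}\label{eq:touch}
|\Phi(x_0)-1|\,\bigl(e^{|\nabla\varphi(x_0)|}-1\bigr)\ge1.
\end{equation}
Let $D$ be the closed disc of small radius $\delta$ about $x_0$, and put $\psi(x)=\varphi(x)+\delta^2/2-|x-x_0|^2$. Then $\psi(x_0)>r_F(x_0)$, so $M_n=\max_D|F_n|\psi^n/n!$ is unbounded. Let $n\to\infty$ through values for which $M_n=\max_{m\le n}M_m$. Let $M_n$ be attained at $x_n$, and pass to a subsequence with $x_n\to x_*$. Since $\psi<r_F$ on the boundary of $D$, the point $x_*$ is interior.

Put $\tau=\psi(x_n)/n$ and $g_{n,j}(y)=\tau^{-j}F_{n-j}(x_n+\tau y)/F_n(x_n)$. For bounded $y$, large $n$ and $0\le j\le n$, the choice of $n$ gives
\begin{equation}\label{eq:blow}
|g_{n,j}(y)|\le\frac{n^j(n-j)!}{n!}\Bigl(\frac{\psi(x_n)}{\psi(x_n+\tau y)}\Bigr)^{n-j}.
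\end{equation}
For fixed $j$ the right-hand side tends to $|e^{wy}|$, where $w$ is a complex number with $|w|=|\nabla\psi(x_*)|$. By the theorems of Montel and Liouville, along a further subsequence $g_{n,j}(y)\to\nu_je^{wy}$ locally uniformly for each $j$, with $|\nu_j|\le1$.

Write $\Psi=\sum_l\Psi_lt^l$. Evaluating the $n$th coefficient of $F-\Psi\Delta F$ at $x_n$ and dividing by $F_n(x_n)$, we get
$$1=\sum_{l\ge0,\ k\ge1,\ l+k\le n}\Psi_l(x_n)\,\tau^l\,\frac{g_{n,l+k}^{(k)}(0)}{k!}+o(1).$$
The right-hand side of \eqref{eq:blow} is $O(e^j)$ on $|y|\le2e$, uniformly in $j$. So the terms of this sum are $O((C\tau)^l2^{-k})$, and we may pass to the limit:
$$1=(\Phi(x_*)-1)\sum_{k\ge1}\nu_k\frac{w^k}{k!}.$$
Hence $|\Phi(x_*)-1|(e^{|w|}-1)\ge1$. Letting $\delta\to0$ gives \eqref{eq:touch}.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $F$ be a solution near the disc $|x|\le X$, with $r_F\ge\mu>0$ on its boundary. Then $r_F(x)\ge\mu+\chi(|x|)-\chi(X)$ in the disc, where $\chi(0)=\rho$.
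\end{lemma}

\begin{proof}
By the maximum modulus principle, $r_F\ge\mu$ in the disc. Let $g$ be continuous on $[0,X]$ and zero near $0$, with $0\le g<p$, and put $\varphi(x)=\mu+\int_{|x|}^Xg$. If $r_F-\varphi$ had a negative minimum, it would be attained at an interior point. There $\varphi$ plus a constant would contradict Lemma~\ref{lem:touch}. So $r_F\ge\varphi$, and we let $g$ increase to $p$.
\end{proof}

Apply this to $G$ and let $X\to\infty$. Using Lemma~\ref{lem:touch} once more, with $\varphi=\chi(|x|)$, we get
\begin{equation}\label{eq:rG}
r_G(x)\ge\chi(|x|),\quad\text{with strict inequality for }x\notin[0,\infty).
\end{equation}

\begin{lemma}\label{lem:prop}
Let $0<X'<X$, and let $F$ be a solution near $[X',X]$ such that $r_F(\xi+\ii y)\ge\chi(\xi)-Cy^2$ there, for some $C>0$. If $r_F(X)>\chi(X)$, then $r_F>\chi$ on $(X',X]$.
\end{lemma}

\begin{proof}
Work on a thin rectangle $[X',X]\times[-\delta,\delta]$ on which $\chi(\xi)-Cy^2>0$. On it $p(|\xi+\ii y|)^2\ge p(\xi)^2-C'y^2$ for some $C'>0$. Choose $L$ with $L\,p(\xi)>16C+C'/C$ on $[X',X]$, and put
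$$g(\xi)=e^{L(\xi-X')}-1,\qquad\varphi(\xi+\ii y)=\chi(\xi)+\varepsilon g(\xi)-2Cy^2.$$
It suffices to show that $r_F\ge\varphi$ on the rectangle for small $\varepsilon>0$.

Suppose that $r_F-\varphi$ has a negative minimum at $\xi+\ii y$. Then $Cy^2<\varepsilon g(\xi)$. Hence $\xi>X'$ and, for small $\varepsilon$, $|y|<\delta$. Also $\xi<X$ for small $\varepsilon$, because $r_F(X)>\chi(X)$ and $r_F$ is lower semicontinuous. So Lemma~\ref{lem:touch} applies and gives
$$p(\xi)^2-C'y^2\le(p(\xi)-\varepsilon g'(\xi))^2+16C^2y^2\le p(\xi)^2-\varepsilon p(\xi)g'(\xi)+16C^2y^2.$$
Thus $p(\xi)g'(\xi)<(16C+C'/C)g(\xi)$, which contradicts $g'\ge Lg$.
\end{proof}

\subsection{A solution given by integrals}

Let $\Omega=\{\Re x>-\delta_0,\ |\Im x|<\delta_0\}$. We take $\delta_0$ and $t_0$ so small that, for $x\in\Omega$ and $|t|\le t_0$, the function $f$ is holomorphic, vanishes only at $x=0$, and satisfies
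\begin{equation}\label{eq:ft}
\log\frac{f(x,t)}{f(x,0)}=\frac{t\,\Phi_1(x)}{\Phi(x)(\Phi(x)-1)}+O\bigl(t^2e^{-\eta\Re x}\bigr).
\end{equation}
This is possible by (W1), (W2) and $W(0,t)=1$. For $x\in\Omega$ and $0<t\le t_0$ define
$$u(x,t)=\prod_{k\ge0}f(x+kt,t),\qquad\omega(x)=-\int_0^\infty\log|f(x+s,0)|\,ds.$$
Then $u(x,t)=\Psi(x,t)\bigl(u(x+t,t)-u(x,t)\bigr)$. The function $\omega$ is continuous. Off $(-\delta_0,0]$ it equals $\Re\chi$, with $\chi$ continued analytically. So $\Omega'=\{x\in\Omega:\omega(x)>0\}$ is a neighbourhood of $[0,\infty)$.

\begin{lemma}\label{lem:u}
The following hold.
\begin{enumerate}
\item[(a)] $|u(x,t)|\le e^{-(\omega(x)+o(1))/t}$ as $t\to0$, locally uniformly in $\Omega$.
\item[(b)] $u(t,t)\sim\sqrt{2\pi/(\phi_1t)}\;e^{\gamma-\rho/t}$ as $t\to0$.
\item[(c)] If $\varepsilon>0$ is small, then $\omega(x)>\chi(\varepsilon)$ whenever $|x|=\varepsilon$ and $x\ne\varepsilon$.
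\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (a): By \eqref{eq:ft}, for every $M$,
$$t\log|u(x,t)|\le t\sum_{k\ge0}\max\bigl(\log|f(x+kt,0)|,-M\bigr)+O(t).$$
This is a Riemann sum for a uniformly continuous, exponentially decaying function. The integrals tend to $-\omega(x)$ locally uniformly as $M\to\infty$.

Proof of (b): Write $f(x,0)=(1-e^{-x})e^{g(x)}$. Then $g$ is smooth on $[0,\infty)$, $g(0)=\log\phi_1$, and $g$ and its derivatives decay exponentially. Hence $\sum_{k\ge1}g(kt)=t^{-1}\int_0^\infty g-g(0)/2+o(1)$. We also have the classical estimate $\prod_{k\ge1}(1-e^{-kt})\sim\sqrt{2\pi/t}\,e^{-\pi^2/(6t)}$, and $\rho=\pi^2/6-\int_0^\infty g$. Finally, the sum of \eqref{eq:ft} over $x=t,2t,\dots$ tends to $\gamma$.

Proof of (c): Near $0$ the function $p(x)+\log x$ is holomorphic, and real for real $x$. So for $x=\varepsilon e^{\ii\theta}$ with $0<\theta<\pi$,
$$\frac{d\omega}{d\theta}=\Im(xp(x))=\varepsilon\bigl(\sin\theta\,\log(1/\varepsilon)-\theta\cos\theta+O(\sin\theta)\bigr).$$
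This is positive for small $\varepsilon$, since $\theta\cos\theta\le\sin\theta$. The lower half of the circle follows from $\omega(\bar x)=\omega(x)$.
\end{proof}

Given a measurable function $c(t)=O(1/t)$ on $(0,t_0]$, define a series $U$ on $\Omega'$ by
\begin{equation}\label{eq:U}
U_n(x)=\int_0^{t_0}c(t)\,u(x,t)\,t^{-n-1}\,dt.
\end{equation}

\begin{lemma}\label{lem:U}
The series $U$ is a solution, $r_U\ge\omega$, and for some $C$,
$$[t^n]\,U(t,t)=\int_0^{t_0}c(t)\,u(t,t)\,t^{-n-1}\,dt+O(C^n).$$
\end{lemma}

\begin{proof}
The bound $r_U\ge\omega$ follows from Lemma~\ref{lem:u}(a) and the formula
\begin{equation}\label{eq:gamma}
\int_0^\infty e^{-z/t}t^{-m-2}\,dt=m!\,z^{-m-1}\qquad(\Re z>0).
\end{equation}
Consider the function $s\mapsto\Psi(x,s)\bigl(u(x+s,t)-u(x,t)\bigr)$. Let $T_n(x,t)$ be its Taylor polynomial of degree $n$ at $s=0$, evaluated at $s=t$. The $n$th coefficient of $U-\Psi\Delta U$ is
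$$\int_0^{t_0}c(t)\bigl(u(x,t)-T_n(x,t)\bigr)t^{-n-1}\,dt.$$
Locally in $x$, the function is holomorphic and $O(e^{-\varepsilon/t})$ on a fixed disc about $s=0$, for some $\varepsilon>0$. Its value at $s=t$ is $u(x,t)$. So Cauchy's estimates give $|u-T_n|\le(Ct)^{n+1}e^{-\varepsilon/t}$ for small $t$, and for $t$ bounded away from $0$ this holds after enlarging $C$. The integral is therefore $O(C^n)$. The same argument applied to $s\mapsto u(s,t)$ proves the last claim.
\end{proof}

\subsection{Comparing the two solutions}

Call a series \emph{Gevrey} on a set if $|F_n|\le K^{n+1}n!$ there, for some $K$ and all $n$. A function $F^*$ has \emph{Gevrey expansion} $F$ if, uniformly in any other variables,
$$\Bigl|F^*-\sum_{n<N}F_nt^n\Bigr|\le K^{N+1}N!\,t^N\qquad(N\ge0,\ 0<t\le t_0).$$
We use two standard facts; compare~\cite{balser}. First, both notions are preserved by products and exponentials. (If $m_N$ is the supremum of the left-hand side divided by $t^N$, then $\sum_Nm_N\sigma^N/N!$ is a submultiplicative norm.) Second, if $|F_n|\le K^{n+1}n!$, then the truncated sum $\sum_{n\le1/(2Kt)}F_nt^n$ has Gevrey expansion $F$. (The bounds on the retained terms decrease geometrically, and the omitted terms have $1/t<2Kn$.)

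\begin{lemma}\label{lem:match}
If $t_0$ is small, then $c(t)$ can be chosen so that $c(t)\sim1/(\lambda t)$ as $t\to0$ and $r_{G-U}(X)>\chi(X)$ for all large $X$.
\end{lemma}

\begin{proof}
Let $D_X=\{\Re x>X,\ |\Im x|<2\pi/\lambda\}$. Fix $\sigma<\min(1/2,t_1/2)$ in \eqref{eq:norm}, and assume $t_0\le\sigma$. Put $H=-\log f$. By (W2), $\|H\|_{D_X}=O(e^{-\eta X})$ for large $X$. We work on $D=D_{X_0}$ with $X_0$ large and fixed.

\emph{Step 1: a differential equation for $G$.} Define
$$J=\frac{t\partial}{e^{t\partial}-1}\,H,\qquad T=t\partial-J,\qquad b=\frac{Te^T}{e^T-1}\,1,$$
where $J$ acts in $T$ by multiplication. These power series of operators converge in the Banach algebra, because $t\partial$ and $T$ have norm at most $1<2\pi$. We have $J_0=p$, and since $T1=-J$,
\begin{equation}\label{eq:decay}
\|J\|_{D_X}+\|b-1\|_{D_X}=O(e^{-\eta X})\qquad(X\ge X_0).
\end{equation}
The operator $V(\theta)=\exp\bigl(-\int_0^\theta e^{\theta't\partial}J\,d\theta'\bigr)\,e^{\theta t\partial}$, in which the first factor acts by multiplication, satisfies $V'=VT$ and $V(0)=1$. As $\int_0^1e^{\theta t\partial}J\,d\theta=H$, it follows that $e^T=fe^{t\partial}$. So \eqref{eq:G} reads $(1-e^T)G=e^T1$, and applying $T/(e^T-1)$ gives
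\begin{equation}\label{eq:ode}
JG-t\,\partial G=b.
\end{equation}
This computation is valid on a disc inside $D$, with a smaller $\sigma$ for which $G$ has finite norm. The resulting identities between coefficients extend to $D$ by analyticity.

Put $\alpha_n(x)=-\int_x^\infty J_{n+1}$, $\alpha=\sum_n\alpha_nt^n$ and $a=e^\alpha$. By \eqref{eq:decay}, the series $\alpha$, $a$ and $b/a$ are Gevrey on $D$, and $a_0,b_0\to1$ as $\Re x\to\infty$. Since $t\,\partial\alpha=J-p$, equation \eqref{eq:ode} says that $Y=G/a$ satisfies $pY-t\,\partial Y=b/a$.

By (W2), $\chi(x)\sim p(x)/\lambda\sim e^{-\lambda x}/(\kappa\lambda)$ uniformly in $D$ as $\Re x\to\infty$. By Rouch\'e's theorem applied to $\log\chi$, we may therefore use $\zeta=\chi(x)$ as a coordinate on the region $0<|\zeta|<2\delta$, $|\arg\zeta|<3\pi/2$ of the Riemann surface of the logarithm, for some $\delta>0$. We assume $t_0<\delta$. Regard $\beta=b/(ap)$ as a series with coefficients $\beta_j(\zeta)$. Then $\zeta\beta$ is Gevrey in this region, and $\zeta\beta_0\to1/\lambda$ as $\zeta\to0$. The equation for $Y$ becomes $Y=\beta-t\,\partial_\zeta Y$, whence
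\begin{equation}\label{eq:Y}
Y_n=\sum_{j=0}^n(-\partial_\zeta)^{n-j}\beta_j.
\end{equation}

\emph{Step 2: $ue^{\chi/t}$ has Gevrey expansion $a$ on $D$.} Here $u$ is defined on $D$ by the same product as before. Let $J^{[N]}=\sum_{n<N}J_nt^n$, where $N\ge1$. By \eqref{eq:decay}, $|J_n^{(k)}(x)|\le C(n+k)!\,\sigma^{-n}e^{-\eta\Re x}$. Expand each $J_n(x+\theta t)$ by Taylor's formula with remainder of order $N-n$, and use the formal identity $\int_0^1e^{\theta t\partial}J\,d\theta=H$. This gives, for some $K$,
$$\Bigl|H(x,t)-\frac1t\int_x^{x+t}J^{[N]}(y,t)\,dy\Bigr|\le K^NN!\,t^Ne^{-\eta\Re x}.$$
Summing over $x,x+t,x+2t,\dots$ and enlarging $K$, we get
$$\Bigl|\log u+\frac\chi t-\sum_{n<N-1}\alpha_nt^n\Bigr|\le K^NN!\,t^{N-1}.$$
So $\log u+\chi/t$ has Gevrey expansion $\alpha$, and we exponentiate.

\emph{Step 3: the choice of $c$.} Let $\beta^*(\zeta,t)$ be a truncated sum of $\beta$, chosen as above so that $\zeta\beta^*$ has Gevrey expansion $\zeta\beta$. Let $\HH$ be the contour that runs from $\delta e^{-\ii\pi}$ along the negative axis, once around $0$ on a small circle, and back to $\delta e^{\ii\pi}$. Define
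$$c(t)=\frac1{2\pi\ii\,t}\int_\HH e^{\zeta/t}\beta^*(\zeta,t)\,d\zeta.$$
This does not depend on the radius of the circle. Take the radius to be $t$ and substitute $\zeta=t\xi$. Since $\zeta\beta^*=\zeta\beta_0+O(t)$ is bounded, we get $c(t)=O(1/t)$, and dominated convergence gives $c(t)\sim1/(\lambda t)$.

\emph{Step 4: the comparison.} Let $X$ be so large that $\chi(X)<\delta/4$, and give the circle in $\HH$ the radius $\chi(X)/2$. For $x$ near $X$ and $\zeta\in\HH$ we have $\Re(\chi(x)-\zeta)\ge\chi(X)/4$. Write $a(x,t)\beta(\zeta,t)=\sum_jk_j(x,\zeta)t^j$ and put
$$I_n(x)=\sum_{j=0}^n\frac{(n-j)!}{2\pi\ii}\int_\HH\frac{k_j(x,\zeta)\,d\zeta}{(\chi(x)-\zeta)^{n-j+1}}.$$
In the following estimates the implied constants may depend on $X$, but $K$ does not.

Apply Cauchy's formula to \eqref{eq:Y} on the keyhole contour formed by $\HH$ and the circle $|\zeta|=\delta$, and multiply by $a$. The part along $\HH$ gives $I_n$. On the circle we have $|\chi(x)-\zeta|\ge\delta/2$, and $a\beta$ is Gevrey. Hence $G_n=I_n+O(K^nn!)$.

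On the other hand, \eqref{eq:U} reads
$$U_n=\frac1{2\pi\ii}\int_\HH\int_0^{t_0}e^{-(\chi(x)-\zeta)/t}\,\bigl(ue^{\chi/t}\beta^*\bigr)\,t^{-n-2}\,dt\,d\zeta.$$
By Step 2, replacing $ue^{\chi/t}\beta^*$ by $\sum_{j\le n}k_jt^j$ costs
$$O\Bigl(K^n(n+1)!\int_0^{t_0}e^{-\chi(X)/(4t)}\,\frac{dt}t\Bigr).$$
Extending the inner integral to $\infty$ then costs $O\bigl(\sum_{j\le n}K^jj!\,t_0^{j-n}\bigr)$. By \eqref{eq:gamma}, what remains is $I_n$.

So $G_n-U_n=O(K^nn!)$ near $X$, after enlarging $K$. Thus $r_{G-U}(X)\ge1/K$, which exceeds $\chi(X)$ for all large $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Choose $c$ as in Lemma~\ref{lem:match}, and let $F=G-U$. By \eqref{eq:rG} and Lemma~\ref{lem:U}, $F$ is a solution on $\Omega'$ with
$$r_F(x)\ge\min\bigl(\chi(|x|),\omega(x)\bigr).$$
Near a compact subinterval of $(0,\infty)$, both $\chi(|x|)$ and $\omega(x)=\Re\chi(x)$ are $\chi(\Re x)+O((\Im x)^2)$. So Lemmas~\ref{lem:match} and~\ref{lem:prop} give $r_F>\chi$ on all of $(0,\infty)$.

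Take $\varepsilon>0$ small. We have just shown that $r_F(\varepsilon)>\chi(\varepsilon)$. At the other points of the circle $|x|=\varepsilon$, both $r_G$ and $r_U$ exceed $\chi(\varepsilon)$, by \eqref{eq:rG} and Lemma~\ref{lem:u}(c). By lower semicontinuity, the minimum of $r_F$ on the circle exceeds $\chi(\varepsilon)$. Lemma~\ref{lem:disc} now gives $r_F(0)>\rho$.

Fix $r$ with $\rho<r<r_F(0)$. By Cauchy's estimates and the inequality $(n-k)!\le n!/k!$,
$$[t^n]\,F(t,t)=\sum_{k=0}^n\frac{F_{n-k}^{(k)}(0)}{k!}=O(n!\,r^{-n}).$$
Together with Lemma~\ref{lem:U} this yields
$$s_n=\int_0^{t_0}c(t)\,u(t,t)\,t^{-n-1}\,dt+O(n!\,r^{-n}).$$
By Lemmas~\ref{lem:u}(b) and~\ref{lem:match},
$$c(t)\,u(t,t)\sim\frac{\sqrt{2\pi}\,e^\gamma}{\lambda\sqrt{\phi_1}}\;t^{-3/2}e^{-\rho/t}\qquad(t\to0).$$
Any range of $t$ bounded away from $0$ contributes only $O(C^n)$ to the integral. Since
$$\int_0^\infty t^{-n-5/2}e^{-\rho/t}\,dt=\frac{\Gamma(n+3/2)}{\rho^{n+3/2}}\sim\frac{\sqrt n\;n!}{\rho^{n+3/2}},$$
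the theorem follows.
\end{proof}

\end{document}
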